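\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ones}{\vec 1}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{On Sampling from Linear Systems in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measuring the output of the quantum linear-system algorithm of Harrow, Hassidim and Lloyd gives an \emph{$\ell_2$-sample} from the solution $x$ of $Sx=b$, that is, an index $i$ drawn with probability proportional to $|x_i|^2$. Andoni, Krauthgamer and Pogrow [ITCS 2019] asked whether a classical algorithm can produce such a sample, given an $\ell_2$-sampler for $b$.

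We show that it can whenever $S$ is diagonally dominant by rows and by columns, a class that contains all SDD matrices and graph Laplacians. For condition number $\kappa$ and total-variation error $\eps$, our algorithm takes $\tO(\kappa^2/\eps)$ operations, whatever the dimension and the rank. This is optimal up to logarithmic factors, and the quantum speedup in $\kappa$ for these systems is exactly \emph{quadratic}.

The same algorithm samples an edge from the electrical flow of a Laplacian system. Quantum algorithms do this with $\tO(\sqrt\kappa)$ queries, yet we prove that classical algorithms still need $\tilde\Omega(\kappa^2)$. For flows the speedup is therefore exactly \emph{quartic}.

Finally, the hypothesis on $S$ cannot be relaxed to dominance by rows alone, by columns alone, or up to a factor $1+\delta$. In each case some sparse systems with polylogarithmic condition number require $n^{\Omega(1)}$ classical queries.
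\end{abstract}

\section{Introduction}

The algorithm of Harrow, Hassidim and Lloyd (HHL)~\cite{HHL09} turns a quantum state proportional to $b\in\C^n$ into one proportional to the solution of $Sx=b$. For a sparse matrix $S$, its cost is polynomial in the condition number $\kappa$ and in $\log n$. The problem is BQP-complete in general, so one does not expect a classical algorithm with this running time. It is much less clear what happens for the matrices that arise from graphs, Markov chains and diffusion equations. These are typically diagonally dominant, and they appear in several proposed uses of HHL~\cite{CPPTK13,Wan17}.

Andoni, Krauthgamer and Pogrow~\cite{AKP19} began the study of this question. For symmetric diagonally dominant (SDD) matrices, they estimate a \emph{given} coordinate of $x$ within $\eps\norm{x}_\infty$, in time polynomial in $\kappa$, $1/\eps$ and $\log n$. That is not the task HHL performs, since HHL also finds where $x$ is large, among exponentially many coordinates. They left open the true classical counterpart: convert an $\ell_2$-sampler for $b$ into an $\ell_2$-sampler for $x$. Such conversions are known for matrices of low rank~\cite{CLW18,CGLLTW20}, but a sparse well-conditioned matrix is far from having low rank.

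Our main contribution is to solve this problem for all diagonally dominant matrices, symmetric or not, with an essentially optimal running time. In particular, HHL gives no superpolynomial speedup for sampling from these systems at inverse-polynomial accuracy. We also determine the polynomial speedup that remains. Its exponent is $2$ for the solution vector and $4$ for the associated electrical flow.

\paragraph{Problem Formulation.}
For a nonzero vector $v$, let $\D_v$ be the distribution that gives index $i$ probability $|v_i|^2/\norm{v}^2$. The input consists of a matrix $S\in\C^{n\times n}$, a nonzero vector $b$ in its range, an accuracy $0<\eps\le\frac12$, and a number $\kappa$ such that
\begin{equation}\label{eq:norm}
\text{all nonzero singular values of $S$ lie in $[1/\kappa,1]$.}
\end{equation}
Let $x=S^+b$ be the solution of least norm. An \emph{$\eps$-sampler} for $x$ outputs an index whose law is within total-variation distance $\eps$ of $\D_x$. It accesses $b$ by \emph{probes}, each of which reads one entry or draws one index from $\D_b$.

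We call $S$ \emph{diagonally dominant} if
\[
\forall i,\qquad S_{ii}\ge\sum_{j\ne i}|S_{ij}|\quad\text{and}\quad S_{ii}\ge\sum_{j\ne i}|S_{ji}| .
\]
(A negative or complex diagonal entry can be handled by multiplying its equation by a phase.) Then all absolute row and column sums of $P=I-S$ are at most $1$. A \emph{row step} from $i$ returns $j$ and the phase of $P_{ij}$ with probability $|P_{ij}|$, and returns ``stop'' with the remaining probability. A \emph{column step} does the same along a column. Probes, steps and arithmetic operations each cost one unit. If $S$ is given by lists with at most $d$ nonzeros per row and column, a step takes time $O(d)$.

Quantum algorithms get the coherent versions of these oracles. They can query entries of $b$, prepare $b/\norm b$, prepare the square roots of the step distributions with their phases, and invert these operations.

\paragraph{Basic Notation.}
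We write $\norm\cdot$ for the Euclidean and spectral norms, $A^*$ for the adjoint, and $A^+$ for the pseudo-inverse. The notations $\tO$, $\tilde\Omega$, $\tilde\Theta$ hide powers of $\log(\kappa/\eps)$, and never any dependence on $n$. If $L$ is the Laplacian of a graph with edge weights $w_{ij}$, the entries of $x=L^+b$ are the \emph{potentials}. The \emph{flow vector} is indexed by ordered pairs and has entries $f_{ij}=\sqrt{w_{ij}}\,(x_i-x_j)$. Thus $\D_f$ picks an edge in proportion to the power it dissipates.

\subsection{Our Results}

\paragraph{Algorithm for Laplacian matrices.}
We begin with graphs, where the analysis is shortest.

\begin{thm}[Laplacian Sampler, see Section~\ref{sec:lap}]\label{thm:lap}
For every weighted graph Laplacian satisfying~\eqref{eq:norm}, there are $\eps$-samplers for the potentials $x$ and for the flow vector $f$ with expected running time
\begin{equation}\label{eq:time}
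O\big(\kappa^2\,(\eps^{-1}+\log\kappa)\,\log^2(1/\eps)\big).
\end{equation}
\end{thm}

\paragraph{Algorithm for diagonally dominant matrices.}
Our main theorem allows complex entries, and does not require the matrix to be symmetric, normal or invertible.

\begin{thm}[General Sampler, see Section~\ref{sec:dd}]\label{thm:dd}
For every diagonally dominant $S$ satisfying~\eqref{eq:norm}, there is an $\eps$-sampler for $x=S^+b$ with expected running time~\eqref{eq:time}. Along with the index $i$ it returns a value $\xi\neq0$ such that $\E\,|x_i/\xi-1|^2\le\eps$.
\end{thm}

Both theorems use one uniform algorithm, with no preprocessing and no knowledge of $\norm b$ or $\norm x$.

\paragraph{Lower bound beyond diagonal dominance.}
The natural ways of weakening the hypothesis all restore an exponential quantum advantage. In our lower bounds the matrix is fixed and known, and only probes to $b$ are counted.

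\begin{thm}[see Section~\ref{sec:beyond}]\label{thm:beyond}
Let $0<\delta\le1$. Each class below contains, for infinitely many $n$, a real invertible $n\times n$ matrix that satisfies~\eqref{eq:norm}, has $O(1)$ nonzeros per row and column, and forces every $\frac1{20}$-sampler to make $n^{\Omega(1)}$ probes in expectation for some $b$.
\begin{enumerate}
\item[(a)] Matrices that are diagonally dominant by rows, with $\kappa=O(\log n)$.
\item[(b)] Matrices that are diagonally dominant by columns, with $\kappa=O(\log n)$.
\item[(c)] Symmetric positive definite matrices with $\sum_{j\ne i}|S_{ij}|\le(1+\delta)S_{ii}$ for all $i$, and with $\kappa=O(\delta^{-1}\log^2n)$.
\end{enumerate}
\end{thm}

\paragraph{Dependence on condition number.}
The bound~\eqref{eq:time} is tight up to logarithmic factors, in both parameters for potentials and in $\kappa$ for flows.

\begin{thm}[see Section~\ref{sec:k2}]\label{thm:k2}
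\leavevmode
\begin{enumerate}
\item[(a)] For all $\kappa\ge2$ and $\eps\le\frac1{24}$, there is a Laplacian satisfying~\eqref{eq:norm} on which every $\eps$-sampler for the potentials makes at least $\frac{(\kappa-1)^2}{288\eps}-2$ probes in expectation for some $b$.
\item[(b)] On the $k$-dimensional hypercube, for which $\kappa=k$, every $\frac1{100}$-sampler for the flow makes $\Omega(\kappa^2/\log\kappa)$ probes in expectation for some $b$.
\end{enumerate}
\end{thm}

Combined with known quantum algorithms and a standard quantum lower bound (Section~\ref{sec:quantum}), these results give the exact exponents.

\begin{cor}\label{cor:table}
For every fixed $\eps\le\frac1{100}$, the worst-case number of oracle calls is as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
vector to be sampled & classical & quantum & speedup\\ \hline
solution of a diagonally dominant system & $\tilde\Theta(\kappa^2)$ & $\tilde\Theta(\kappa)$ & quadratic\\
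electrical flow of a Laplacian system & $\tilde\Theta(\kappa^2)$ & $\tilde\Theta(\sqrt\kappa)$ & quartic
\end{tabular}
\end{center}
\end{cor}

Part (a) of Theorem~\ref{thm:k2} also shows that the polylogarithmic dependence on $1/\eps$ of quantum solvers~\cite{CKS17} has no classical analogue.

\paragraph{Applications.}
The sampler also performs the readout originally proposed in~\cite{HHL09}.

\begin{cor}[see Section~\ref{sec:dd}]\label{cor:obs}
Let $S$ be as in Theorem~\ref{thm:dd}, and let $H$ be Hermitian with $\norm H\le1$ and at most $d$ nonzeros per row, given by lists. Then $\ip{x,Hx}/\norm x^2$ can be estimated within $2\eps$, with probability $\frac34$, in expected time $\tO(d\kappa^2/\eps^3)$.
\end{cor}

As an example, take the Dirichlet Poisson equation on a grid of side $s$ in $D$ dimensions, for which a quantum solver was designed in~\cite{CPPTK13}. The standard finite-difference matrix is SDD, has size $s^D$, and has condition number $O(s^2)$. Given probes to the right-hand side, we sample from the solution in time polynomial in $D$, $s$ and $1/\eps$. Our results do not cover right-hand sides that can only be prepared quantumly, or arbitrary quantum processing of the output state.

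\subsection{Technical Outline}

\paragraph{Algorithms.}
Since $x=\sum_tP^tb$, the sum $Y$ of the entries of $b$ along a random walk of length $T=\tO(\kappa)$ from $i$ is a nearly unbiased estimate of $x_i$. One would like to use it for rejection sampling. The difficulty is that its variance can exceed $|x_i|^2$ by an arbitrary factor, which differs from one index to another.

We therefore sample the walks together with the index. Consider a \emph{bundle} of $N$ independent walks with a common start, and draw a bundle with probability proportional to its natural weight times $|Y_1+\dots+Y_N|^2$. The start is then distributed in proportion to $|x_i|^2+\mathrm{Var}_i(Y)/N$. So only the \emph{sum} of the variances over all indices matters. This sum is $O(T)\norm x^2$, rather than the obvious $O(T^2)\norm x^2$, because the sum along a walk telescopes up to a martingale. Hence $N=O(T/\eps)$ walks suffice.

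To draw a bundle, we plant an index from $\D_b$ at a random position of a random walk, grow the bundle around it by walking forwards and backwards, and accept or reject. Walking backwards is where column dominance is used. With one test at the end, this costs about $\kappa^4/\eps$. Instead we double the revealed part repeatedly and test after every doubling. Most attempts then die while they are short. The same variance bound shows that each scale costs $O(T^2)$, apart from a geometric series that sums to $O(NT)$.

For flows, the basic object is a pair of walks started at the two ends of an edge. The pair must be formed \emph{before} different walks are added up, because potentials can be much larger than their differences.

\paragraph{Lower bound beyond diagonal dominance.}
A Hadamard gate has absolute row and column sums $\sqrt2$. Appending a fresh qubit in the uniform state lowers the row sums to $1$, and removing such a qubit lowers the column sums to $1$. Neither changes the computation. So a system with one-sided dominance can carry out a Fourier transform.

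\paragraph{Lower bounds in the condition number.}
For potentials, we hide one negative spike in half of many large cliques. The sampler must slightly prefer the cliques without a spike, and probes reveal the absence of a spike very slowly. For flows, $b$ is a random sign function on the hypercube with a faint linear bias. The bias carries a $1/k$ fraction of the mass of $b$ but a constant fraction of the power. One probe gives only $O(1/k^2)$ information about whether a given direction takes part in the bias.

\subsection{Related Work}

The random-walk estimator goes back to von Neumann and Ulam~\cite{FL50} and is the basis of~\cite{AKP19}. Later local solvers treat asymmetric diagonally dominant systems~\cite{KWY26,FLP25}. They estimate a given coordinate or linear functional, and do not produce $\ell_2$-samples.

\paragraph{Dequantization.}
Tang~\cite{Tan19} introduced $\ell_2$-sampling access as the classical analogue of state preparation. The resulting linear-system solvers~\cite{CLW18,CGLLTW20} take time polynomial in the rank or the Frobenius norm. For general sparse matrices, the known simulations take time exponential in the degree of a polynomial approximation~\cite{GL22}, and this is necessary~\cite{MS24}. To our knowledge, no $\ell_2$-sampler with running time polynomial in $\kappa$ and $\log n$ was known, even for bounded-degree Laplacians.

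\paragraph{Origins of the techniques.}
Our merging step (Lemma~\ref{lem:merge}) is Tang's rejection sampler for a linear combination~\cite{Tan19}, applied to functions of walks. Stahlke~\cite{Sta14} used forward and backward path sampling to \emph{estimate} expectation values in circuits with little interference, which is the closest earlier work to Corollary~\ref{cor:obs}. Sampling from a random average of $N$ terms with error $O(1/N)$ appears in stabilizer simulation~\cite{SRPOC21}. Testing at every scale is a classical counterpart of variable-time amplitude amplification~\cite{Amb12}. The martingale decomposition is the standard one for Markov chains~\cite{Gor69}, and the layered systems in Section~\ref{sec:beyond} follow the clock construction of~\cite{HHL09}.

\paragraph{Quantum speedups.}
Quantum algorithms for electrical flows appear in~\cite{Wan17,CGJ19,AP22}. Orsucci and Dunjko~\cite{OD21} study when positive definiteness improves the quantum dependence on $\kappa$. Chakrabarti, Herman, Kim and Ozgul~\cite{CHKO26} recently proved a tight quartic gap for dequantized linear algebra, also by sampling Fourier coefficients. Their systems have constant condition number, and their gap is in a different parameter.

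\subsection{Future Work}

We do not know whether the logarithmic factors in~\eqref{eq:time} are needed, or whether its dependence on $\eps$ is optimal for flows. Our quartic separation has $\kappa=\log_2 n$ and degree $\log_2 n$. It would be interesting to obtain it on bounded-degree graphs with $\kappa=n^{\Omega(1)}$, or for a quantity that is a single number.

\section{Laplacian Sampler (for Potentials and Flows)}\label{sec:lap}

This section describes the algorithm and proves Theorem~\ref{thm:lap}. The description is slightly more general than Laplacians require, so that Section~\ref{sec:dd} can reuse it. We need one elementary fact.

\begin{fact}\label{fact:tv}
For nonzero vectors $z$ and $g$, the total-variation distance between $\D_z$ and $\D_g$ is at most $\norm{z-g}/\norm g$.
\end{fact}
\begin{proof}
Let $p=z/\norm z$ and $q=g/\norm g$, and let $|p|,|q|$ be their entrywise absolute values. By Cauchy--Schwarz, the distance is at most
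\[
\tfrac12\,\big\Vert |p|-|q|\big\Vert\cdot\big\Vert |p|+|q|\big\Vert=\sqrt{1-\ip{|p|,|q|}^2}\le\sqrt{1-|\ip{p,q}|^2}.
\]
The last expression is the distance from $q$ to the span of $z$, which is at most $\norm{q-z/\norm g}$.
\end{proof}

\subsection{Merging Two Samplers}

A \emph{space} is a triple $(\Omega,\mu,Y)$, where $\Omega$ is a finite set, $\mu$ is a nonnegative measure of any total mass, and $Y:\Omega\to\C$. Write $\norm Y^2=\sum_\omega\mu(\omega)|Y(\omega)|^2$. A \emph{trial with scale $s$} is a randomized procedure that returns each $\omega$ with probability $\mu(\omega)|Y(\omega)|^2/s$, and otherwise fails.

A space $(\Omega,\mu,Y)$ \emph{merges} two spaces $(\Omega_k,\mu_k,Y_k)$, $k=1,2$, if there are maps $\pi_k:\Omega\to\Omega_k$ such that
\[
\mu(\pi_k^{-1}(\omega'))=\mu_k(\omega')\ \text{ for all }\omega'\in\Omega_k,
\qquad\text{and}\qquad
|Y|\le|Y_1\circ\pi_1|+|Y_2\circ\pi_2| .
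\]
To \emph{extend} $\omega'\in\Omega_k$ means to draw $\omega\in\pi_k^{-1}(\omega')$ with probability $\mu(\omega)/\mu_k(\omega')$.

\begin{lemma}\label{lem:merge}
Given trials with scale $s$ for the two spaces, the following is a trial with scale $4s$ for a space that merges them. Choose $k\in\{1,2\}$ uniformly and run the $k$-th trial. If it succeeds, extend its output to $\omega$, and return $\omega$ with probability
\[
\frac{|Y(\omega)|^2}{2|Y_1(\pi_1\omega)|^2+2|Y_2(\pi_2\omega)|^2}.
\]
\end{lemma}
\begin{proof}
The procedure reaches the last test with the point $\omega$ with probability
\[
\mu(\omega)\,\frac{|Y_1(\pi_1\omega)|^2+|Y_2(\pi_2\omega)|^2}{2s}.
\]
The acceptance probability is at most $1$, and the product of the two is $\mu(\omega)|Y(\omega)|^2/(4s)$. If the denominator vanishes, then $\omega$ is never reached and $Y(\omega)=0$.
\end{proof}

\subsection{The Tree of Walks}\label{sec:tree}

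Let $M$ be a doubly stochastic matrix indexed by a finite set $V$, and let $P_{ij}=M_{ij}\theta_{ij}$ with $|\theta_{ij}|\le1$. A \emph{forward step} from $i$ moves to $j$ with probability $M_{ij}$. A \emph{backward step} from $j$ moves to $i$ with probability $M_{ij}$. Both reveal $\theta_{ij}$. Fix $b\in\C^V$, a power of two $T$, and weights $c_0,\dots,c_{T-1}\in[0,1]$, and put
\[
y=\sum_{t<T}c_tP^tb .
\]
For Laplacians, all $\theta_{ij}$ and $c_t$ will equal $1$.

\paragraph{Segments.}
Every interval $I=\{a,\dots,a'\}\subseteq\{0,\dots,T-1\}$ has a space on $V^I$, given by
\[
\mu(\omega)=\prod_{t=a}^{a'-1}M_{\omega_t\omega_{t+1}},\qquad
Y_I(\omega)=\sum_{t\in I}c_t\,\theta_{a,t}\,b_{\omega_t},\qquad\text{where }\ 
\theta_{a,t}=\prod_{r=a}^{t-1}\theta_{\omega_r\omega_{r+1}} .
\]
Since $M$ is doubly stochastic, summing $\mu$ over the first or the last vertex gives the measure of the shorter interval. If $I$ is split into halves $I_1,I_2$ and $I_2$ starts at $a''$, then $Y_I=Y_{I_1}+\theta_{a,a''}Y_{I_2}$. So the space of $I$ merges the spaces of its halves, and extension is done by forward or backward steps.

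A \emph{walk from $i$} is a random segment on the full interval that starts at $\omega_0=i$ and takes forward steps. Its \emph{value} is $Y_I(\omega)$ for that interval, and has expectation $y_i$.

\paragraph{Bundles.}
The algorithm has two modes.
\begin{itemize}
\item In \emph{vertex mode}, a \emph{label} is a vertex $u=i$, and has weight $\nu_u=1$. A \emph{unit} with this label is a walk from $i$. Put $T'=T$.
\item In \emph{edge mode}, a label is a pair $u=(i,j)$, and has weight $\nu_u=M_{ij}$. A unit consists of a walk from $i$ and an independent walk from $j$. Its value is the first value minus the second. Put $T'=2T$.
\end{itemize}
Let $z_u$ be $\sqrt{\nu_u}$ times the mean value of a unit with label $u$, and let $v_u$ be $\nu_u$ times its variance. Thus $z=y$ in vertex mode, and $z_{ij}=\sqrt{M_{ij}}\,(y_i-y_j)$ in edge mode.

An \emph{$m$-bundle} is a label $u$ together with $m$ units with that label. Its measure is $\nu_u$ times the probability of drawing these units independently, and $Y$ is the sum of their values. By independence,
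\begin{equation}\label{eq:bundle}
\sum_{\omega\text{ with label }u}\mu(\omega)|Y(\omega)|^2=m^2|z_u|^2+m\,v_u .
\end{equation}
The space of $2m$-bundles merges two copies of the space of $m$-bundles, and extension draws $m$ new units. In vertex mode, the $1$-bundles form the space of the full interval. In edge mode they merge two copies of that space. There, extension takes one forward or backward step from the start of the given walk, and draws a new walk from the vertex reached.

For a power of two $N$, these spaces form a complete binary tree of height $J=\log_2(NT')$. The root is the space of $N$-bundles, and the leaves are one-point intervals. A point of a space at height $h$ consists of $2^h$ vertices, so an extension and a test at that height take time $O(2^h)$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} Let $N$ be the least power of two with $N\ge64T/\eps$.
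\begin{enumerate}
\item The trial for a leaf $\{t\}$ draws $i$ from $\D_b$ and returns it with probability $c_t^2$.
\item The trial for an internal node is built from those of its children by Lemma~\ref{lem:merge}.
\item Run the trial for the root until it returns a bundle $\omega$. Output the label of $\omega$ and $\xi=Y(\omega)/N$.
\end{enumerate}}}
\medskip

By induction, the trial at height $h$ has scale $4^h\norm b^2$.

\begin{prop}\label{prop:main}
Suppose that a nonzero vector $g$, indexed by the labels, satisfies
\begin{enumerate}
\item[(i)] $\norm{z-g}\le\frac\eps4\norm g$, and
\item[(ii)] $\norm b^2\le9\norm g^2$, and $\norm{Y_I}^2\le9\,|I|\,\norm g^2$ for every interval $I$.
\end{enumerate}
Then Algorithm 1 is an $\eps$-sampler for $g$, with expected running time $O(T^2(\eps^{-1}+\log T))$.
\end{prop}

\begin{proof}
Since $\eps\le\frac12$, condition (i) gives $\frac34\norm g^2\le\norm z^2\le2\norm g^2$. A variance is at most a second moment, so by (ii) the variances of the walks from all vertices sum to at most $9T\norm g^2$. In edge mode the variances of the two walks add, and both marginals of $\nu$ are the counting measure. In both modes, therefore,
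\begin{equation}\label{eq:var}
\sum_uv_u\le9T'\norm g^2,\qquad\text{and hence}\qquad\frac1N\sum_uv_u\le\frac{3\eps}8\norm z^2 .
\end{equation}
By~\eqref{eq:bundle}, the output label is $u$ with probability proportional to $|z_u|^2+v_u/N$. This law is within $3\eps/8$ of $\D_z$ by~\eqref{eq:var}, and $\D_z$ is within $\eps/4$ of $\D_g$ by Fact~\ref{fact:tv}.

We now bound the running time. Let $m_h=2^h/T'$ if $2^h\ge T'$, and $m_h=0$ otherwise. By (ii), \eqref{eq:bundle} and~\eqref{eq:var}, every space at height $h$ satisfies
\[
\norm Y^2\le9\cdot2^h\norm g^2+m_h^2\norm z^2 .
\]
A trial for the root descends along one path to a leaf, in time $O(J)$. On the way back, it performs the extension and test at height $h+1$ only if the trial at height $h$ succeeded. That event has probability $\norm Y^2/(4^h\norm b^2)$, where $Y$ belongs to the space at height $h$. The expected time of one trial for the root is thus
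\[
O(J)+\sum_{h<J}O(2^h)\cdot\frac{9\cdot2^h\norm g^2+m_h^2\norm z^2}{4^h\norm b^2}
=O\Big(\Big(J+\frac NT\Big)\frac{\norm g^2}{\norm b^2}\Big).
\]
Here we used $\norm b^2\le9\norm g^2$ and $\sum_{h<J}m_h^2/2^h=\sum_{h<J}m_h/T'\le N/T'$. By~\eqref{eq:bundle}, the trial succeeds with probability at least
\[
\frac{N^2\norm z^2}{4^J\norm b^2}=\frac{\norm z^2}{T'^2\norm b^2}.
\]
By Wald's identity, the expected total time is the ratio of these two quantities. It is $O(T^2J+NT)=O(T^2(\eps^{-1}+\log T))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lap}}

Let $M=P=I-L$. By~\eqref{eq:norm}, this matrix is symmetric, stochastic and positive semidefinite, and its eigenvalues on the range of $L$ are at most $1-1/\kappa$. Take all $\theta_{ij}$ and $c_t$ equal to $1$, and let $T$ be the least power of two with $T\ge\kappa\ln(4/\eps)$. Then $y=x-P^Tx$, where $T$ is an exponent.

Let $\mathcal E=\ip{b,x}=\sum_{r\ge0}\ip{b,P^rb}$. Every term of this series is nonnegative. Expanding in an eigenbasis of $L$ gives $\norm b^2\le\mathcal E\le\norm x^2$, and summing over ordered pairs gives $\norm f^2=2\mathcal E$. Under $\mu$, the pair $(\omega_s,\omega_t)$ has weights $P^{|s-t|}$. Hence
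\[
\norm{Y_I}^2=\sum_{s,t\in I}\ip{b,P^{|s-t|}b}\le2|I|\,\mathcal E .
\]
So condition (ii) holds both for $g=x$ and for $g=f$.

In vertex mode, $\norm{z-x}=\norm{P^Tx}\le\frac\eps4\norm x$. In edge mode,
\[
\norm{z-f}^2=2\ip{P^Tx,LP^Tx}\le\big(\tfrac\eps4\big)^2\cdot2\ip{x,Lx}=\big(\tfrac\eps4\big)^2\norm f^2 .
\]
So condition (i) holds as well, and Proposition~\ref{prop:main} gives the bound~\eqref{eq:time}. \qed

\section{Lower Bound Beyond Diagonal Dominance}\label{sec:beyond}

We prove Theorem~\ref{thm:beyond} by a reduction from Forrelation. Let $F$ be the normalized $2^k\times2^k$ Hadamard matrix. For $p,q\in\{\pm1\}^{2^k}$, let $\Phi=2^{-k}\ip{q,Fp}$.

\begin{fact}[Aaronson and Ambainis~\cite{AA15}]\label{fact:forr}
A bounded-error randomized algorithm that distinguishes $|\Phi|\le\frac1{100}$ from $\Phi\ge\frac35$ must query $\Omega(2^{k/2}/k)$ entries of $p$ and $q$.
\end{fact}

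Let $v=(p,q)\in\R^{2^{k+1}}$ and $D=2k+1$. Define orthogonal matrices $W_1,\dots,W_D$ as follows. For $t\le k$, the matrix $W_t$ applies the Hadamard gate on bit $t$ to the first half of a vector, and fixes the second half. The matrix $W_{k+1}$ maps $(p',q')$ to $(p'+q',p'-q')/\sqrt2$. The remaining matrices are the identity. Each $W_t$ has at most two nonzeros per row and column, and its absolute row and column sums are at most $\sqrt2$.

Put $v_t=W_t\cdots W_1v$. For $t\ge k+1$, the first half of $v_t$ is $(Fp+q)/\sqrt2$, and carries a fraction $(1+\Phi)/2$ of $\norm{v_t}^2$.

Each of our systems has layers $0,\dots,D$. Layer $t$ of the solution will be $v_t\otimes a_t$, up to a common factor, for a fixed unit vector $a_t$. A sample from $\D_x$ then falls in the first half of a layer $t\ge k+1$ with probability $(1+\Phi)/4$. This is at least $0.4$ in one case and at most $0.2525$ in the other. So a constant number of calls to a $\frac1{20}$-sampler decide Forrelation. In each system $\D_b$ does not depend on $v$, an entry of $b$ depends on at most one entry of $v$, and $n=2^{\Theta(k)}$. Fact~\ref{fact:forr} and Markov's inequality then give the theorem.

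It remains to build the systems. Let $u=(1,1)^*/\sqrt2$. Given maps $V_t$ of norm at most $1$ from layer $t-1$ to layer $t$, let $\mathcal V$ be the block matrix they form. Then $\norm{\mathcal V}\le1$ and $\mathcal V^{D+1}=0$. So $A=I-\mathcal V$ satisfies $\norm A\le2$ and $\norm{A^{-1}}\le D+1$. If $b$ is supported on layer $0$, then layer $t$ of $A^{-1}b$ is $V_t\cdots V_1b$.

\paragraph{Part (a).}
Layer $t$ is $\R^{2^{k+1}}\otimes\R^{2^t}$, and $V_t=W_t\otimes I\otimes u$. The absolute row sums of $V_t$ are at most $1$. Take $S=A/2$, and put $b=v$ in layer $0$. Then $a_t=u^{\otimes t}$.

\paragraph{Part (b).}
Layer $t$ is $\R^{2^{k+1}}\otimes\R^{2^{D-t}}$, and $V_t=W_t\otimes I\otimes u^*$. The absolute column sums of $V_t$ are at most $1$. Take $S=A/2$, and put $b=v\otimes u^{\otimes D}$ in layer $0$. Then $a_t=u^{\otimes(D-t)}$.

\paragraph{Part (c).}
Let $V_t=W_t$, and let $b_0$ equal $v$ in layer $0$ and vanish elsewhere. Since $A^*b_0=b_0$, the matrix $S_0=A^*A$ satisfies $S_0^{-1}b_0=A^{-1}b_0$. Its eigenvalues lie in $[(D+1)^{-2},4]$. The matrix $\mathcal V^*\mathcal V$ is diagonal, so the off-diagonal part of $S_0$ is $-\mathcal V-\mathcal V^*$, whose absolute row sums are less than $3$. Take
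\[
S=\frac\delta{12}\,S_0\otimes I_2+\frac14\,I\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad b=b_0\otimes u .
\]
The diagonal entries of $S$ are at least $\frac14$, and its off-diagonal absolute row sums are at most $\frac{1+\delta}4$. Its eigenvalues lie in $[\delta/(12(D+1)^2),1]$. Finally, $S^{-1}b$ is a multiple of $(A^{-1}b_0)\otimes u$. \qed

\section{Quadratic Dependence on the Condition Number is Unavoidable}\label{sec:k2}

\subsection{Proof of Theorem~\ref{thm:k2}(a)}

Set $\eta=12\eps\le\frac12$, $m=\lceil(\kappa-1)^2/\eta^2\rceil$ and $B=\eta m/(\kappa-1)$. Then $B\ge2$ and $B^2\le2m$. Let $S$ be block diagonal with $r$ copies of the $m\times m$ SDD matrix
\[
S_0=I-\Big(1-\frac1\kappa\Big)\frac{\ones\,\ones^{\,*}}m,\qquad\text{whose inverse is}\qquad S_0^{-1}=I+(\kappa-1)\frac{\ones\,\ones^{\,*}}m .
\]
We take $r$ very large, and $o(1)$ refers to $r\to\infty$ with $\kappa,\eps$ fixed.

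It suffices to prove the bound for $S$. Indeed, the matrix
\[
\begin{pmatrix}S-\frac1{2\kappa}I&-\frac1{2\kappa}I\\[2pt]-\frac1{2\kappa}I&S-\frac1{2\kappa}I\end{pmatrix}
\]
is a Laplacian with eigenvalues in $\{0,\frac1\kappa,1-\frac1\kappa,1\}$, and it maps $(x,-x)$ to $(Sx,-Sx)$.

\paragraph{The input.}
Mark each block independently with probability $\frac12$. In each marked block choose a uniformly random coordinate $h$, called its \emph{spike}. On unmarked and marked blocks respectively, let
\[
b=\tfrac1\kappa\ones\quad\text{and}\quad b=\tfrac1\kappa\ones-Be_h,\qquad\text{so that}\qquad x=\ones\quad\text{and}\quad x=(1-\eta)\ones-Be_h .
\]
Give a coordinate the \emph{score} $+1$ if its block is unmarked, $0$ if it is a spike, and $-1$ otherwise. By the law of large numbers, the expected score of a sample from $\D_x$ is
\[
\frac{m-(m-1)(1-\eta)^2}{m+(m-1)(1-\eta)^2+(1-\eta-B)^2}-o(1)\ \ge\ \frac{\eta m}{4m}-o(1)=3\eps-o(1).
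\]
So the output of an $\eps$-sampler has expected score at least $\eps-o(1)$.

\paragraph{Bounding the score.}
Suppose the sampler makes at most $Q$ probes in expectation on every input. We may assume $Q\le\kappa^2/\eps$. Implement each draw from $\D_b$ by rejection: propose a uniform coordinate $i$, read $b_i$, and accept with probability $b_i^2/B^2$. Since $\frac1\kappa\le|b_i|\le B$, the expected total number of proposals is at most $\kappa^2B^2Q$, which does not depend on $r$. Hence with probability $1-o(1)$ there are at most $r^{1/3}$ proposals, and they lie in distinct blocks.

Condition on the whole transcript, including the proposals and the random coins. Suppose $q$ distinct coordinates were read in the block that contains the output. If a spike was found there, the score is at most $0$. Otherwise, since the blocks are independent, the posterior odds of unmarked to marked are $1:(1-q/m)$. On the same scale, the event that the output is the spike has weight at most $1/m$. The conditional expected score is therefore at most
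\[
\frac{1-(1-q/m)+1/m}{2-q/m}\le\frac{q+1}m .
\]
When the proposals lie in distinct blocks, $q$ exceeds the number of original probes by at most one. So the expected score is at most $(Q+2)/m+o(1)$. For large $r$ we obtain $Q\ge\eps m/2-2\ge(\kappa-1)^2/(288\eps)-2$. \qed

\subsection{Proof of Theorem~\ref{thm:k2}(b)}

Let $n=2^k$, and give every edge of the hypercube $\{\pm1\}^k$ weight $1/(2k)$. For $U\subseteq[k]$, the character $\chi_U(z)=\prod_{j\in U}z_j$ is an eigenvector of the Laplacian with eigenvalue $|U|/k$. So~\eqref{eq:norm} holds with $\kappa=k$. In this subsection $o(1)$ refers to $k\to\infty$.

\paragraph{The input.}
Choose $A\subseteq[k]$ uniformly at random. Independently for every $z$ with $z_1=1$, choose $b(z)\in\{\pm1\}$ with
\begin{equation}\label{eq:bias}
\E\,b(z)=\frac1{2k}\sum_{j\in A}z_j ,
\end{equation}
and set $b(-z)=-b(z)$. Then~\eqref{eq:bias} holds for all $z$, and $b$ is orthogonal to $\ones$. Also $\D_b$ is uniform, so drawing from it reveals nothing. We show that a flow sample prefers directions in $A$, and that an algorithm with few probes cannot do so.

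\begin{lemma}\label{lem:bias}
With probability $1-o(1)$ over $A$ and $b$, an edge drawn from $\D_f$ has its direction in $A$ with probability $\frac9{17}\pm o(1)$.
\end{lemma}
\begin{proof}
Write $b=\sum_U\hat b(U)\chi_U$, so that $\sum_U\hat b(U)^2=1$ and $\hat x(U)=k\hat b(U)/|U|$. The power dissipated in direction $j$ is proportional to $\frac1k\sum_{U\ni j}\hat x(U)^2$. The probability in question is therefore $F_A/F$, where
\[
F_A=k\sum_{U\ne\emptyset}\hat b(U)^2\,\frac{|U\cap A|}{|U|^2},\qquad F=k\sum_{U\ne\emptyset}\frac{\hat b(U)^2}{|U|}.
\]
Fix $A$ with $\big||A|-k/2\big|\le k^{2/3}$, which holds with probability $1-o(1)$. For even $|U|$ we have $\hat b(U)=0$. For odd $|U|$, the coefficient $\hat b(U)$ is an average of $n/2$ independent signs. Its mean is $1/(2k)$ if $U=\{j\}$ with $j\in A$, and is $0$ otherwise. By Hoeffding's inequality and a union bound, with probability at least $1-2(2/e)^k$ every coefficient is within $\sqrt{4k/n}$ of its mean. Assume this event.

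Call $U$ \emph{typical} if $\big||U|-k/2\big|\le k^{2/3}$ and $\big||U\cap A|-|A|/2\big|\le k^{2/3}$. At most $4ne^{-2k^{1/3}}$ sets are atypical. The sums split into three parts.
\begin{itemize}
\item Singletons contribute $|A|/(4k)\pm o(1)=\frac18\pm o(1)$ to each of $F_A$ and $F$, and $O(1/k)$ to $\sum_U\hat b(U)^2$.
\item Atypical sets with $|U|\ge2$ contribute at most $16k^2e^{-2k^{1/3}}=o(1)$ to each of the three sums.
\item Typical sets therefore have $\sum\hat b(U)^2=1-o(1)$. They contribute $1\pm o(1)$ to $F_A$ and $2\pm o(1)$ to $F$.
\end{itemize}
Hence $F_A/F=\frac{9/8}{17/8}\pm o(1)$.
\end{proof}

\begin{lemma}\label{lem:probe}
Suppose an algorithm reads at most $Q=10^{-4}k^2/(4\ln k)$ entries of $b$ and outputs $j^*\in[k]$. Then $\Pr[j^*\in A]\le0.505+1/k$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and reads each antipodal pair at most once. Fix $A$ and $j\in A$, and let $A'=A\setminus\{j\}$. Under $A$ and under $A'$, each answer has probability in $[\frac14,\frac34]$, and the two probabilities differ by $1/(4k)$.

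Let $\Lambda$ be the log-likelihood ratio of the transcript, of $A$ against $A'$. Its increments lie in $[-1/k,1/k]$. Under $A$, the conditional mean of an increment is a Kullback--Leibler divergence. This is at most the $\chi^2$-divergence, and so at most $\frac{(1/4k)^2}{3/16}\le k^{-2}$. Since $Q/k^2\le0.01$, the Azuma--Hoeffding inequality gives
\[
\Pr_A[\Lambda>0.02]\le\exp\big(-10^{-4}k^2/(2Q)\big)=k^{-2}.
\]
Hence $\Pr_A[j^*=j]\le e^{0.02}\Pr_{A'}[j^*=j]+k^{-2}$. Sum over $j\in A$ and average over $A$. As $A\mapsto A'$ is a bijection from the sets containing $j$ to those not containing it, we get
\[
\Pr[j^*\in A]\le e^{0.02}\Pr[j^*\notin A]+1/k .
\]
The lemma follows because $e^{0.02}/(1+e^{0.02})<0.505$.
\end{proof}

Now suppose a $\frac1{100}$-sampler for $f$ makes at most $Q/200$ probes in expectation on every input. Stop it after $Q$ probes, and output the direction of its edge, or an arbitrary direction if it has none. By Lemma~\ref{lem:bias} and Markov's inequality, this direction lies in $A$ with probability at least $\frac9{17}-\frac1{100}-\frac1{200}-o(1)>0.514-o(1)$. For large $k$ this contradicts Lemma~\ref{lem:probe}. \qed

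\subsection{Proof of Corollary~\ref{cor:table}}\label{sec:quantum}

The classical entries follow from Theorems~\ref{thm:lap}, \ref{thm:dd} and~\ref{thm:k2}. The quantum entries are standard, and we include the arguments for completeness.

\paragraph{Upper bounds.}
We use the following known result~\cite{CGJ19,Dal24}. Suppose we have a block-encoding of a matrix $G$, not necessarily square, whose nonzero singular values lie in $[1/\kappa',1]$. Suppose we also have a unitary that prepares $b/\norm b$, with $b$ in the range of $G$. Then $G^+b/\norm{G^+b}$ can be prepared to error $\eps$ with $\kappa'\,\mathrm{polylog}(\kappa'/\eps)$ calls to these oracles.

The coherent row and column steps give a block-encoding of $P$, and hence of $S/2$~\cite{GSLW19}. This yields $\tO(\kappa)$ for solutions.

For a Laplacian, the coherent step is the isometry $We_i=\sum_j\sqrt{P_{ij}}\,e_{(i,j)}$. It gives a block-encoding of $C=\frac12(I-\mathrm{Swap})W$, where $\mathrm{Swap}$ exchanges $(i,j)$ and $(j,i)$. We have $C^*C=L/2$ and $f=2Cx$. Hence $C^*f=b$ and $f=(C^*)^+b$. Taking $G=C^*$ and $\kappa'=\sqrt{2\kappa}$ yields $\tO(\sqrt\kappa)$ for flows.

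\paragraph{Lower bounds.}
Take disjoint edges $0,1,\dots,r$, where edge $0$ has weight $\frac12$ and the others have weight $\frac1{2\kappa}$. Let $\psi_j$ be the unit vector with entries $\pm1/\sqrt2$ at the ends of edge $j$. Compare $b=\psi_0$ with $b=\psi_0+\alpha\psi_j$, for a random $j\ge1$. Use $\alpha=1/\kappa$ for potentials and $\alpha=1/\sqrt\kappa$ for flows. The target distribution lies entirely on edge $0$ in the first case, and has half of its mass on edge $j$ in the second.

The two state-preparation unitaries can be chosen within distance $\alpha$, and the entry oracles differ only on edge $j$. By the hybrid argument~\cite{BBBV97}, after $Q$ calls the final states have expected distance $O(Q(\alpha+r^{-1/2}))$. For large $r$ this forces $Q=\Omega(1/\alpha)$. \qed

\section{A Sampler for Diagonally Dominant Matrices}\label{sec:dd}

We now prove Theorem~\ref{thm:dd}. Three things change from the Laplacian case. Walks can stop, powers of $P$ need not decay at rate $1/\kappa$, and $P$ need not have an orthonormal eigenbasis. We handle these in turn.

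\paragraph{A doubly stochastic walk.}
Let $|P|$ be the entrywise absolute value of $P=I-S$. Let $R_{\rm row}$ and $R_{\rm col}$ be the diagonal matrices of stopping probabilities for row steps and column steps. On two copies of $[n]$, define
\[
M=\begin{pmatrix}|P|&R_{\rm row}\\ R_{\rm col}&|P|^*\end{pmatrix}.
\]
This matrix is doubly stochastic. A forward or backward step of $M$ takes one row or column step, where ``stop'' means switching to the other copy. Let $\theta_{ij}$ be the phase of $P_{ij}$ on transitions within the first copy, and $0$ on all other transitions. The matrix $(M_{ij}\theta_{ij})$ is then $P\oplus0$.

Extend $b$ and $x$ by zero on the second copy, and keep writing $P$ for $P\oplus0$. The identity $b=x-Px$ still holds. A walk that starts in the second copy has value $0$, so Algorithm 1 in vertex mode always outputs an index in $[n]$.

\paragraph{A smooth cutoff.}
Let $K=\lceil4\kappa\rceil$ and $k=\lceil\log_2(4/\eps)\rceil$. Let $\tau$ be the sum of $k$ independent uniform elements of $\{0,\dots,K-1\}$, and put $c_t=\Pr[\tau>t]$. Let $T$ be the least power of two with $T\ge kK$, so that $c_t=0$ for $t\ge T$. The weights can be computed by prefix sums in time $O(kT)$.

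\begin{lemma}\label{lem:cutoff}
The vector $y=\sum_tc_tP^tb$ satisfies $\norm{y-x}\le\frac\eps4\norm x$.
\end{lemma}
\begin{proof}
All vectors here are supported on the first copy, so we work in $\C^n$. The absolute row and column sums of $P$ are at most $1$, and hence $\norm P\le1$. If $Pv=v$, then
\[
\norm{P^*v-v}^2=\norm{P^*v}^2-\norm v^2\le0 .
\]
By this and the symmetric statement, $\ker S=\ker S^*$. So the range $\mathcal R$ of $S$ equals $(\ker S)^\perp$. It contains $x$ and is invariant under $P$, and $\norm v\le\kappa\norm{Sv}$ for $v\in\mathcal R$.

Let $A=\frac1K\sum_{t<K}P^t$. Then $SA=(I-P^K)/K$, so every $v\in\mathcal R$ satisfies
\[
\norm{Av}\le\kappa\norm{SAv}\le\frac{2\kappa}K\norm v\le\frac12\norm v .
\]
Finally,
\[
y=\E\sum_{t<\tau}P^t(x-Px)=x-\E[P^\tau]\,x=x-A^kx ,
\]
and $\norm{A^kx}\le2^{-k}\norm x$.
\end{proof}

\paragraph{The second moment.}
The next lemma replaces the spectral calculation in the proof of Theorem~\ref{thm:lap}.

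\begin{lemma}\label{lem:mart}
Every interval $I$ satisfies $\norm{Y_I}^2\le9\,|I|\,\norm x^2$.
\end{lemma}
\begin{proof}
We first bound the unweighted sum $Z_\ell=\sum_{t<\ell}\theta_{0,t}\,b_{\omega_t}$ for $\ell\ge1$. Regard it as a function of $(\omega_0,\dots,\omega_\ell)$; the extra vertex does not change its norm. Let
\[
\Delta_t=\theta_{\omega_t\omega_{t+1}}\,x_{\omega_{t+1}}-(Px)_{\omega_t}.
\]
Substituting $b=x-Px$ and telescoping gives
\[
Z_\ell=x_{\omega_0}-\theta_{0,\ell}\,x_{\omega_\ell}+\sum_{t<\ell}\theta_{0,t}\,\Delta_t .
\]
Under $\mu$, each $\omega_t$ is distributed according to the counting measure. So each of the first two terms has norm at most $\norm x$. Given $\omega_0,\dots,\omega_t$, the variable $\Delta_t$ has mean zero, and therefore the terms $\theta_{0,t}\Delta_t$ are pairwise orthogonal. Each has squared norm at most
\[
\norm{\Delta_t}^2=\sum_{i,j}M_{ij}|\theta_{ij}x_j|^2-\norm{Px}^2\le\norm x^2 .
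\]
Hence $\norm{Z_\ell}\le(2+\sqrt\ell)\norm x\le3\sqrt\ell\,\norm x$.

Since $c_t=\Pr[\tau>t]$, the function $Y_I$ is the average over $\tau$ of the unweighted sum over $\{t\in I:t<\tau\}$. This set is a prefix of $I$, possibly empty, and $\mu$ is invariant under shifts in time. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dd}]
Run Algorithm 1 in vertex mode and take $g=x$. Lemma~\ref{lem:cutoff} gives condition (i) of Proposition~\ref{prop:main}. Lemma~\ref{lem:mart} and $\norm b\le\norm x$ give condition (ii). Since $T=O(\kappa\log(1/\eps))$, we obtain an $\eps$-sampler with running time~\eqref{eq:time}.

It remains to analyze $\xi$. The algorithm returns a bundle $\omega$ with probability $\mu(\omega)|\xi(\omega)|^2/Z$, where $Z=\norm y^2+\frac1N\sum_iv_i$. Writing $i$ for the label of $\omega$ and using~\eqref{eq:var},
\[
\E\,|x_i/\xi-1|^2\le\frac1Z\sum_\omega\mu(\omega)\,|x_i-\xi(\omega)|^2
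=\frac{\norm{x-y}^2+\frac1N\sum_iv_i}Z\le\frac{\eps^2}{12}+\frac{3\eps}8\le\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Draw $(i,\xi)$ as above. For each $j$ with $H_{ij}\ne0$, let $\xi'_j$ be the average value of $N$ fresh walks from $j$. This takes time $O(dNT)$. Put $X=\xi^{-1}\sum_jH_{ij}\xi'_j$. From the law of $\omega$,
\[
\E X=\frac{\ip{y,Hy}}Z,\qquad
\E|X|^2\le\frac1Z\Big(\norm{Hy}^2+\sum_j\frac{v_j}N\sum_i|H_{ij}|^2\Big)\le1 .
\]
By~\eqref{eq:var}, $\E X$ is within $3\eps/8$ of $\ip{y,Hy}/\norm y^2$. By Lemma~\ref{lem:cutoff}, the sine of the angle between $x$ and $y$ is at most $\eps/4$. So the rank-one projections onto $x$ and $y$ differ by at most $\eps/2$ in trace norm, and $\E X$ is within $\eps$ of $\ip{x,Hx}/\norm x^2$. Average $\lceil4/\eps^2\rceil$ independent copies of $X$ and apply Chebyshev's inequality.
\end{proof}

\end{document}
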